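\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\dy}[1]{|#1)(#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Standard, Null and Optimal Weak Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A postselected weak measurement returns the standard weak value (WV) when it is made with a von Neumann pointer, and the null weak value (NWV) when it is made by partial collapse. Here we optimize over all unbiased detectors of a finite-level system. We find the exact lower limit on the product of readout variance and back-action, and prove that all weak detectors approaching it return the same conditional average, the \emph{optimal weak value}. It equals the WV if and only if the state commutes with the observable and the distribution of the observable obeys an inequality saturated by the semicircle law. A suitably calibrated NWV protocol is always within a factor of four of the limit, whereas the WV protocol can miss it by an arbitrarily large factor.
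\end{abstract}

\section{Introduction}

In von Neumann's model of measurement an observable $A$ is coupled to the momentum of a pointer, $H_{\rm int}\propto pA$ \cite{vN}. Aharonov, Albert and Vaidman \cite{AAV} built a three-step protocol on this model: (i) prepare a state $\ket{i}$, (ii) couple the pointer weakly, and (iii) keep its reading only if the system is later found in $\ket{f}$. The mean of the retained readings is the real part of the weak value (WV),
\begin{equation}
W=\frac{\bra{f}A\ket{i}}{\braket{f}{i}}\,.
\label{wv}
\end{equation}
Zilberberg, Romito and Gefen \cite{ZRG,ZRGmulti} replaced step (ii) by a partial collapse, in which the detector clicks rarely and a click destroys the system. They obtained the null weak value (NWV),
\begin{equation}
\ave{A}_{\rm NWV}=\frac{\bra{i}A\ket{i}}{|\braket{f}{i}|^2}\,,
\label{nwv}
\end{equation}
and applied it to state discrimination \cite{ZPRL}. Both detectors reproduce $\ave{A}$, and both can be made arbitrarily gentle. One would like to know which is better, whether some third detector beats both, and what the best detector reads after postselection.

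Part of the answer is known. Weak limits of conditional averages are not unique \cite{Parrott}. Within the formalism of contextual values \cite{DAJ}, Dressel and Jordan gave sufficient conditions under which the limit is the WV \cite{DJ}. The work closest to ours is that of Ipsen \cite{Ipsen}. He considered Kraus operators that have a power series in the coupling, with a fixed number of outcomes and bounded readings, and showed that those minimizing the mean infidelity give the WV. He also noted that Kraus operators outside this class can produce any bilinear expression in the pre- and postselected states. Partial collapse lies outside the hypotheses of both uniqueness theorems, because its clicks are rare and do not leave the state almost unchanged. Information--disturbance trade-offs have been derived for several other figures of merit \cite{Banaszek,Shitara,HW}, but they do not address conditional averages.

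Postselection does not add information per input copy \cite{FC}. We therefore compare detectors by their precision per \emph{damaged} copy. Let $\sigma^2$ be the variance of a calibrated reading and $\epsilon$ the infidelity caused by one run, both for a state $\rho$. Estimating $\ave{A}$ with error $\delta$ takes $\sigma^2/\delta^2$ runs and damages on average $\epsilon\sigma^2/\delta^2$ copies. We call $\sqrt{\epsilon}\,\sigma$ the \emph{cost} of the detector.

Our main result is that every unbiased detector, of any strength, obeys
\begin{equation}
\sqrt{\epsilon}\,\sigma\ \ge\ \kappa\equiv\max\Big\{\Tr\big(\sqrt{\rho}A\sqrt{\rho}\,B\big)\ :\ B=B^\dagger,\ \|B\|<1,\ \Tr\frac{\rho}{1-2tB+t^2}\le1\ \text{ for all } |t|\le1\Big\}\,.
\label{kappa}
\end{equation}
The constant $\kappa$ is exact, and all weak detectors that approach it give the same conditional average, which we call the optimal weak value (OWV). No analyticity, commutativity or calibration prescription is assumed. When $A$ is a projector with population $q=\bra{i}A\ket{i}$, we find $\kappa=q(1-q)$ and
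\begin{equation}
\ave{A}_{\rm OWV}=2q\,\re W+(1-2q)\,|W|^2\,.
\label{owv2}
\end{equation}
For a qubit with $A=\ket{1}\bra{1}$ one has $|W|^2=|\braket{f}{1}|^2\ave{A}_{\rm NWV}$. Equations \eqref{wv} and \eqref{nwv} thus describe two limits of one optimal protocol: the balanced case $q=1/2$ and the rare-event case $q\to0$.

Section \ref{setting} describes a general detector. In Section \ref{cost} we compute the least cost of every possible weak limit, including the WV and the NWV. Section \ref{optimal} proves Eq.~\eqref{kappa} and the uniqueness of the OWV, and Section \ref{states} evaluates the OWV for pure states. Section \ref{compare} determines exactly when the WV is optimal and bounds the loss incurred by the NWV. We conclude in Section \ref{conclusion}.

\section{General Detectors in Terms of Conditional Probabilities}
\label{setting}

The system has a Hilbert space $\cH$ of finite dimension $d$, and $A=\sum_ja_j\Pi_j$ is not a multiple of the identity. After the measurement the system lies in a fixed finite-dimensional space $\cH'\supset\cH$. As in Ref.~\cite{ZRG}, this space contains a state $\ket{R}\perp\cH$ representing a destroyed system.

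A \emph{detector} is a family of Kraus operators $K_\omega:\cH\to\cH'$ with real readings $x_\omega$ of finite variance, such that
\begin{equation}
\sum_\omega K_\omega^\dagger K_\omega=1\,,\qquad \sum_\omega x_\omega K_\omega^\dagger K_\omega=A\,.
\label{unbiased}
\end{equation}
The second condition says that the reading is unbiased in every state; the $x_\omega$ are the contextual values of Ref.~\cite{DAJ}. Several $\omega$ may share one reading, so inefficient detectors are included. For continuous outputs, sums stand for integrals.

Prepare a state $\tau$ and postselect with an effect $0\le F\le1$ on $\cH'$. By Bayes' theorem the conditional mean of the reading is
\begin{equation}
\frac{\Tr F\cM(\tau)}{\Tr F\cE(\tau)}\,,\qquad
\cE(\tau)=\sum_\omega K_\omega\tau K_\omega^\dagger\,,\qquad
\cM(\tau)=\sum_\omega x_\omega K_\omega\tau K_\omega^\dagger\,.
\label{bayes}
\end{equation}

Noise and back-action are evaluated in a full-rank state $\rho$ on $\cH$; pure states are treated in Section \ref{states}. With $\bar a=\Tr\rho A$,
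\begin{equation}
\sigma^2=\sum_\omega(x_\omega-\bar a)^2\Tr\rho K_\omega^\dagger K_\omega\,,\qquad
\epsilon=1-\sum_\omega|\Tr\rho K_\omega|^2\,,
\end{equation}
where $\Tr\rho K_\omega$ is taken over $\cH$. Here $\epsilon$ is the entanglement infidelity \cite{Schumacher}, the probability that a purification of $\rho$ fails a test of having been left unchanged. For $\rho=1/d$ and a lossless detector it is $(d+1)/d$ times the mean infidelity used in Refs.~\cite{Banaszek,Ipsen}.

We regard the operators $\cH\to\cH'$ as vectors, with inner product $(u|v)=\Tr u^\dagger v$, and put
\begin{equation}
\Phi=\sqrt{\rho}\,,\qquad Q=1-\dy{\Phi}\,,\qquad m_\omega=K_\omega\sqrt{\rho}\,,\qquad M=\sum_\omega x_\omega\dy{m_\omega}\,.
\end{equation}
Then $\|\Phi\|=1$ and
\begin{equation}
\epsilon=\sum_\omega\|Qm_\omega\|^2\,,\qquad \sigma^2+\bar a^2=\sum_\omega x_\omega^2\|m_\omega\|^2\,.
\label{vec}
\end{equation}
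The operator $M$ is the Choi operator of $\cM$ \cite{Choi}. Since $\rho>0$, the correspondence $\cM\leftrightarrow M$ is a linear bijection between Hermiticity-preserving maps and Hermitian operators. For Hermitian $D$ on $\cH$, let $\tilde D$ denote the Hermitian operator $u\mapsto uD$. Unbiasedness, $\Tr\cM(\tau)=\Tr A\tau$ for all $\tau$, is then equivalent to
\begin{equation}
\Tr M\tilde D=\Tr\big(\sqrt{\rho}A\sqrt{\rho}\,D\big)\quad\text{for all Hermitian }D\,.
\label{rule}
\end{equation}
We call any Hermiticity-preserving map that satisfies Eq.~\eqref{rule} a \emph{rule}.

A sequence of detectors is \emph{weak} if $\epsilon\to0$. The Choi operator $\sum_\omega\dy{m_\omega}$ of $\cE$ has unit trace and overlap $1-\epsilon$ with $\Phi$, so $\cE$ then tends to the identity map. If the maps $\cM$ converge, their limit is a rule. It fixes the weak limit $\Tr F\cM(\tau)/\Tr F\tau$ of Eq.~\eqref{bayes} for all $\tau$ and $F$ with $\Tr F\tau>0$.

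The two known protocols correspond to the rules
\begin{equation}
\cM_{\rm WV}(\tau)=\tfrac12(A\tau+\tau A)\,,\qquad
\cM_{{\rm NWV},c}(\tau)=c\,\tau+\Tr[(A-c)\tau]\,\ket{R}\bra{R}\,,
\label{tworules}
\end{equation}
where $c$ is the reading assigned to the absence of a click. Equation \eqref{nwv} is the case $c=0$, with $F=\ket{f}\bra{f}+\ket{R}\bra{R}$.

\section{Standard and Null Weak Values in Terms of Their Cost}
\label{cost}

Each rule has an exact price, given by a trace norm.

\begin{theorem}
\label{thm:cost}
If a weak sequence of detectors converges to the rule $\cM$, then $\liminf\sqrt{\epsilon}\,\sigma\ge\|QM\|_1$. Conversely, every rule $\cM$ is realized by all members of some weak sequence with $\sqrt{\epsilon}\,\sigma\to\|QM\|_1$.
\end{theorem}

For any detector, $QM=\sum_\omega x_\omega|Qm_\omega)(m_\omega|$. The triangle and Cauchy--Schwarz inequalities, together with Eq.~\eqref{vec}, give
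\begin{equation}
\|QM\|_1\le\sum_\omega\|Qm_\omega\|\,|x_\omega|\,\|m_\omega\|\le\sqrt{\epsilon\,(\sigma^2+\bar a^2)}\,.
\end{equation}
Letting $\epsilon\to0$ proves the first statement.

For the converse we use the diagonalization that underlies Matsumoto's reverse estimation \cite{Matsumoto}. Put $S=(QM^2Q)^{1/2}$, so that $\Tr S=\|QM\|_1$. For $\eta>0$ define the positive definite operator
\begin{equation}
J=\eta^{-1}\dy{\Phi}+S+\eta\,Q\,.
\end{equation}
Write $J^{-1/2}MJ^{-1/2}=\sum_{l\ge1}s_l\dy{e_l}$ in an orthonormal basis, and let $v_l=J^{1/2}e_l$. Then
\begin{equation}
\sum_l\dy{v_l}=J\,,\qquad\sum_ls_l\dy{v_l}=M\,,\qquad\sum_ls_l^2\dy{v_l}=MJ^{-1}M\,.
\end{equation}
For small $p>0$, take the click operators $K_l=\sqrt{p}\,v_l\rho^{-1/2}$ with readings $s_l/p$. Complete them by a null outcome $K_0=(1-\sum_{l\geq1}K_l^\dagger K_l)^{1/2}$ with reading $0$. This detector realizes $M$ exactly, so it is unbiased. Since $K_0\sqrt\rho=\Phi+O(p)$,
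\begin{equation}
\epsilon=p\Tr QJ+O(p^2)\,,\qquad \sigma^2+\bar a^2=p^{-1}\Tr MJ^{-1}M\,.
\end{equation}
As $\eta\to0$, both $\Tr QJ=\Tr S+\eta\Tr Q$ and $\Tr MJ^{-1}M=\eta(\Phi|M^2|\Phi)+\Tr S^2(S+\eta)^{-1}$ tend to $\Tr S$. Letting first $p$ and then $\eta$ tend to zero, and taking a diagonal sequence, completes the proof. The construction can be carried out inside any subspace that contains $\Phi$ and the range of $M$.

We call $\|QM\|_1$ the cost of the rule. For the WV, $QM=\frac12|QA\Phi)(\Phi|$ has rank one. For the NWV, $QM$ acts on the vectors $\ket{R}\bra{y}$ as the transpose of $\sqrt{\rho}(A-c)\sqrt{\rho}$, and vanishes on their orthogonal complement. With $\Delta^2=\Tr\rho(A-\bar a)^2$ we obtain
\begin{equation}
\text{cost of the WV}=\frac{\Delta}{2}\,,\qquad
\text{cost of the NWV}=\big\|\sqrt{\rho}\,(A-c)\sqrt{\rho}\,\big\|_1\,.
\label{twocosts}
\end{equation}
If $\rho$ commutes with $A$, the second expression is the mean of $|A-c|$. It is then approached by ordinary partial collapse, with click probabilities $p|a_j-c|$ and click readings $c+\operatorname{sgn}(a_j-c)/p$. The cost of the WV is thus set by a standard deviation, and that of the NWV by a mean absolute deviation.

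\section{Optimal Weak Value Derivation}
\label{optimal}

We now minimize over all detectors. For Hermitian $B$ with $\|B\|<1$ and real $t$, define
\begin{equation}
G_t=(1-2tB+t^2)^{-1}\,,\quad g(t)=\Tr\rho G_t\,,\quad
\gamma_t(b)=\frac{4b^2-2tb-1}{1-2tb+t^2}\,,\quad \chi_t(B)=\Tr\rho\,\gamma_t(B)\,.
\end{equation}
The identity $(1-2tb+t^2)^{-1}=1+2tb+t^2\gamma_t(b)$ gives
\begin{equation}
g(t)=1+2t\Tr\rho B+t^2\chi_t(B)\,.
\label{gchi}
\end{equation}
We call $B$ \emph{admissible} if it obeys the constraints in Eq.~\eqref{kappa}. By Eq.~\eqref{gchi}, this means that $\Tr\rho B=0$ and $\chi_t(B)\le0$ for $|t|\le1$. Since $g(t)=t^{-2}g(1/t)$, an admissible $B$ also has $g(t)<1$, and hence $\chi_t(B)<0$, for $|t|>1$.

The admissible set is convex, because the matrix inverse is operator convex \cite{Bhatia}. It is also compact. Indeed, setting $t$ equal to an eigenvalue $b$ of $B$ shows that $1-b^2$ is at least the smallest eigenvalue of $\rho$. The maximum in Eq.~\eqref{kappa} therefore exists. Since $\chi_t(0)\le-1/2$ on $[-1,1]$, every small $B$ with $\Tr\rho B=0$ is admissible. As $\sqrt\rho A\sqrt\rho$ is not a multiple of $\rho$, it follows that $\kappa>0$.

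Fix a maximizer $B$, and let $T=\{t:\chi_t(B)=0\}\subset[-1,1]$. Define the maps
\begin{equation}
\cM_t(\tau)=\frac{2}{t}\big(L_t\tau L_t^\dagger-\tau\big)\,,\qquad L_t=\sqrt{\rho}\,G_t\,\rho^{-1/2}\,,
\label{Mt}
\end{equation}
extended to $t=0$ by continuity. For $t\ne0$ such a map describes a counter with click operator proportional to $L_t$, while $\cM_0$ describes a pointer-like readout.

\begin{theorem}
\label{thm:opt}
{\rm(a)} Every detector satisfies $\sqrt{\epsilon}\,\sigma\ge\kappa$.

{\rm(b)} The set $T$ has at most $d-1$ elements. There are unique real numbers $c$ and $w_t$ for which
\begin{equation}
\cM_{\rm OWV}(\tau)=c\,\tau+\sum_{t\in T}w_t\,\cM_t(\tau)
\label{owv}
\end{equation}
is a rule. They satisfy $w_t\ge0$, and the cost of this rule is $\kappa$.

{\rm(c)} Every weak sequence of detectors with $\sqrt{\epsilon}\,\sigma\to\kappa$ has $\cM\to\cM_{\rm OWV}$.
\end{theorem}

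By Theorem \ref{thm:cost}, sequences as in (c) exist, and so $\cM_{\rm OWV}$ does not depend on the choice of maximizer. The proof has four steps. We write $u_t=\sqrt{\rho}\,G_t$, so that the Choi operator of $\cM_t$ is
\begin{equation}
M_t=\frac2t\big[\dy{u_t}-\dy{\Phi}\big]\quad(t\ne0)\,,\qquad
M_0=4\big[|\tilde B\Phi)(\Phi|+|\Phi)(\tilde B\Phi|\big]\,.
\end{equation}
Differentiating $G_t$ with respect to $B$ gives, for every Hermitian $D$,
\begin{equation}
\frac{d}{ds}\chi_t(B+sD)\Big|_{s=0}=\Tr M_t\tilde D\,.
\label{grad}
\end{equation}

\paragraph{(i) The lower bound.}
We have $(1-2t\tilde B+t^2)u_t=\Phi$ and $(\Phi|u_t)=g(t)$. For any vector $n$, put $\alpha=(\Phi|n)$ and $r=n-\alpha u_t$. Expanding the term in $r$ verifies the identity
\begin{equation}
(n|\,Q-2t\tilde B+t^2\,|n)=(r|\,1-2t\tilde B+t^2\,|r)+|\alpha|^2\,[1-g(t)]\,.
\label{square}
\end{equation}
Both terms on the right are nonnegative for every real $t$. Take $n=m_\omega$ and $t=\lambda(x_\omega-\bar a)$, and sum over $\omega$. Using Eqs.~\eqref{vec} and \eqref{rule}, and $\sum_\omega(m_\omega|\tilde B|m_\omega)=\Tr\rho B=0$, we find
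\begin{equation}
\epsilon-2\lambda\kappa+\lambda^2\sigma^2\ge0\quad\text{for all real }\lambda\,.
\end{equation}
This proves (a).

\paragraph{(ii) The coefficients are unique.}
Let $b_1,\dots,b_\ell$ be the distinct eigenvalues of $B$, with spectral projectors $P_j$. The product $[1-g(t)]\prod_j(1-2tb_j+t^2)$ is a monic polynomial of degree $2\ell$. By Eq.~\eqref{gchi}, $-\chi_t(B)\prod_j(1-2tb_j+t^2)$ is then a nonnegative monic polynomial of degree $2\ell-2$. Its real roots have even multiplicity, so $|T|\le\ell-1\le d-1$.

Suppose that two sets of coefficients both give rules, and let $c$ and $w_t$ now denote their differences. Put
\begin{equation}
h(b)=c\,b+\sum_{t\in T}w_t\gamma_t(b)\,.
\label{h}
\end{equation}
Equation \eqref{grad} gives $\Tr M_t\tilde P_j=\gamma_t'(b_j)\Tr\rho P_j$. Equation \eqref{rule} with $D=P_j$ therefore yields $h'(b_j)=0$ for each $j$. By Rolle's theorem,
\begin{equation}
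h''(b)=\sum_{t\in T}\frac{8w_t}{(1+t^2)^3}\,(1-\theta_tb)^{-3}\,,\qquad\theta_t=\frac{2t}{1+t^2}\,,
\end{equation}
has at least $\ell-1\ge|T|$ zeros in $(-1,1)$. The numbers $\theta_t\in[-1,1]$ are distinct because $T\subset[-1,1]$.

However, a nontrivial combination of $k$ functions $(1-\theta b)^{-\mu}$, with distinct $\theta\in[-1,1]$ and $\mu>0$, has at most $k-1$ zeros in $(-1,1)$. To see this, divide by one of the functions and differentiate. Up to a positive factor, the result is a combination of the other $k-1$ functions with exponent $\mu+1$, so Rolle's theorem and induction apply. Hence all the $w_t$ vanish, and then so does $c$.

\paragraph{(iii) The rule exists and costs $\kappa$.}
We first show that
\begin{equation}
\|QM_t\|_1=\Tr M_t\tilde B=2\|u_t\|^2>0\qquad(t\in T)\,.
\label{active}
\end{equation}
For $t\ne0$ we have $g(t)=1$, so the right side of Eq.~\eqref{square} vanishes at $n=u_t$. The nonnegative quadratic $s\mapsto(u_t|Q-2s\tilde B+s^2|u_t)$ thus has a double root at $s=t$. This gives $(u_t|\tilde B|u_t)=t\|u_t\|^2$ and $\|Qu_t\|=|t|\,\|u_t\|$. Since $QM_t=\frac2t|Qu_t)(u_t|$, Eq.~\eqref{active} follows. If $0\in T$, then $\Tr\rho B^2=1/4$. In that case $\|QM_0\|_1=4\|\tilde B\Phi\|=2$ and $\Tr M_0\tilde B=8\Tr\rho B^2=2$, as claimed.

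Next, suppose that some Hermitian $D$ satisfies
\begin{equation}
\Tr\rho D=0\,,\qquad\Tr M_t\tilde D\le0\ \ (t\in T)\,,\qquad\Tr\big(\sqrt\rho A\sqrt\rho\,D\big)>0\,.
\end{equation}
By Eq.~\eqref{active}, subtracting a small positive multiple of $B$ from $D$ makes the middle inequalities strict and preserves the other two conditions. Uniformly on $[-1,1]$,
\[
\chi_t(B+sD)=\chi_t(B)+s\Tr M_t\tilde D+O(s^2)\,.
\]
In a neighbourhood of $T$ the coefficient of $s$ is bounded above by a negative constant. Outside that neighbourhood the same is true of $\chi_t(B)$. So $B+sD$ is admissible for small $s>0$, which contradicts the maximality of $B$.

No such $D$ exists, and Farkas' lemma therefore supplies a real $c$ and weights $w_t\ge0$ such that
\begin{equation}
\Tr\big(\sqrt\rho A\sqrt\rho\,D\big)=c\Tr\rho D+\sum_{t\in T}w_t\Tr M_t\tilde D\quad\text{for all Hermitian }D\,.
\end{equation}
This says that Eq.~\eqref{owv} defines a rule. Setting $D=B$ and using Eq.~\eqref{active},
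\begin{equation}
\|QM_{\rm OWV}\|_1\le\sum_{t\in T}w_t\|QM_t\|_1=\sum_{t\in T}w_t\Tr M_t\tilde B=\kappa\,.
\end{equation}
The opposite inequality follows from (a) and Theorem \ref{thm:cost}. Together with step (ii), this proves (b).

\paragraph{(iv) All optimal sequences agree.}
Consider a weak sequence with $\sqrt\epsilon\,\sigma\to\kappa$, and suppress its index. Put
\[
\lambda=\sqrt{\epsilon}/\sigma\,,\qquad t_\omega=\lambda x_\omega\,,\qquad n_\omega=m_\omega/\sqrt\lambda\,.
\]
Then $\lambda\to0$ and $M=\sum_\omega t_\omega\dy{n_\omega}$. Moreover,
\begin{align}
\sum_\omega t_\omega^2\|n_\omega\|^2&=\lambda(\sigma^2+\bar a^2)\to\kappa\,,\label{mass}\\
\sum_\omega(n_\omega|Q-2t_\omega\tilde B+t_\omega^2|n_\omega)&=2\sqrt\epsilon\,\sigma-2\kappa+\lambda\bar a^2\to0\,.\label{slack}
\end{align}
Decompose $n_\omega=\alpha_\omega u_{t_\omega}+r_\omega$ as in Eq.~\eqref{square}. Since $1-2t\tilde B+t^2\ge(1-\|B\|)(1+t^2)$, Eq.~\eqref{slack} implies
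\begin{equation}
\sum_\omega(1+t_\omega^2)\|r_\omega\|^2\to0\,,\qquad\sum_\omega|\alpha_\omega|^2[1-g(t_\omega)]\to0\,.
\label{twolimits}
\end{equation}
Dropping all the $r_\omega$ changes $M$ in trace norm by at most $\sum_\omega|t_\omega|\,(2\|n_\omega\|\|r_\omega\|+\|r_\omega\|^2)$. This tends to zero by Eqs.~\eqref{mass} and \eqref{twolimits} and the Cauchy--Schwarz inequality. Using $t\dy{u_t}=t\dy{\Phi}+\frac12t^2M_t$, we arrive at
\begin{equation}
M=c\,\dy{\Phi}+\int M_t\,d\nu(t)+o(1)\,.
\label{measure}
\end{equation}
Here $c=\sum_\omega t_\omega|\alpha_\omega|^2$, and the measure $\nu$ places weight $\frac12t_\omega^2|\alpha_\omega|^2$ at $t_\omega$.

The total mass of $\nu$ is bounded, by Eq.~\eqref{mass}. The function $M_t$ is continuous and tends to zero as $|t|\to\infty$. The integral in Eq.~\eqref{measure} is therefore bounded, and so is $c$, because $\Tr M=\bar a$. By Helly's selection theorem, every subsequence has a further subsequence along which $c$ converges and $\nu$ converges vaguely. Along it the integral converges to the integral against the limiting measure.

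The second limit in Eq.~\eqref{twolimits} reads $\int(-\chi_t)\,d\nu\to0$. The integrand is continuous, nonnegative, and zero only on $T$, so the limiting measure is supported on $T$. The limit of $M$ thus has the form \eqref{owv}. As a limit of rules it is a rule, and by (b) it equals $M_{\rm OWV}$. Every subsequence has a further subsequence with this limit, which proves (c).

\section{Optimal Weak Values in Terms of Quantum States}
\label{states}

Suppose first that $\rho$ commutes with $A$, and let $q_j=\Tr\rho\,\Pi_j$. Replace an admissible $B$ by $\sum_jb_j\Pi_j$, where now $b_j=\Tr(\rho\,\Pi_jB)/q_j$. This leaves the objective in Eq.~\eqref{kappa} unchanged, and by Jensen's inequality it does not increase $g(t)$. Hence
\begin{equation}
\kappa=\max\Big\{\sum_jq_ja_jb_j\ :\ |b_j|<1,\ \ \sum_j\frac{q_j}{1-2tb_j+t^2}\le1\ \text{ for all }|t|\le1\Big\}\,.
\label{kappacl}
\end{equation}
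For such a maximizer $L_t=G_t$. With $h$ formed from the optimal coefficients as in Eq.~\eqref{h}, the rule \eqref{owv} becomes
\begin{equation}
\cM_{\rm OWV}(\tau)=\sum_{j,k}X_{jk}\,\Pi_j\tau\Pi_k\,,\qquad
X_{jj}=h'(b_j)=a_j\,,\qquad X_{jk}=\frac{h(b_j)-h(b_k)}{b_j-b_k}\quad(j\neq k)\,.
\label{loewner}
\end{equation}
The $b_j$ are distinct because the $a_j=h'(b_j)$ are. Thus $X$ is the L\"owner matrix \cite{Bhatia} of the operator convex function $h$. A quadratic $h$ gives $X_{jk}=(a_j+a_k)/2$, which is the WV.

This result also covers a pure preselected state $\ket{i}$, with populations $q_j=\bra{i}\Pi_j\ket{i}>0$. Some restriction on the detector is needed here, since otherwise it could measure strongly and then re-prepare $\ket{i}$. We allow every detector whose Kraus operators are either functions of $A$ or multiples of $\ket{R}\bra{v}$, with $\ket{v}$ an eigenvector of $A$. This class contains all von Neumann couplings, with any pointer state and any readout, as well as partial collapse.

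For these detectors, the variance and the infidelity in $\ket{i}$ equal $\sigma^2$ and $\epsilon$ for $\rho=\sum_j\Pi_j\ket{i}\bra{i}\Pi_j$. This state has full rank on the span of the vectors $\Pi_j\ket{i}$, which we take as $\cH$. Theorem \ref{thm:opt} then applies. Its bound is approached within the class, by carrying out the construction of Section \ref{cost} in the span of the $\Pi_j\sqrt\rho$. The least cost is therefore given by Eq.~\eqref{kappacl}, and every weak sequence approaching it yields
\begin{equation}
\ave{A}_{\rm OWV}=\sum_{j,k}X_{jk}\,W_jW_k^*\,,\qquad W_j=\frac{\bra{f}\Pi_j\ket{i}}{\braket{f}{i}}\,.
\label{owvpure}
\end{equation}

\paragraph{Projectors.}
Let $P$ be any projector with $q=\Tr\rho P\in(0,1)$, and let $B=\beta(P-q)$. Direct expansion gives
\begin{equation}
1-g(t)=\frac{t^2\big[(t-\beta(1-2q))^2+1-\beta^2\big]}{[1+2t\beta q+t^2]\,[1-2t\beta(1-q)+t^2]}\,.
\label{twolevel}
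\end{equation}
So $B$ is admissible exactly when $|\beta|\le1$.

Now let $A=\Pi_1$ be a projector commuting with $\rho$, and put $\Pi_0=1-\Pi_1$. The maximum in Eq.~\eqref{kappacl} is reached at $\beta=1$, so that $\kappa=q(1-q)$ and $T=\{1-2q\}$. At this value of $t$ one has $G_t\propto q\,\Pi_0+(1-q)\Pi_1$. The conditions $X_{00}=0$ and $X_{11}=1$ then give $X_{01}=q$. Inserting $W_1=W$ and $W_0=1-W$ into Eq.~\eqref{owvpure} proves Eq.~\eqref{owv2}.

For $q\ne1/2$ the optimal protocol is a nondestructive partial collapse with a single click operator,
\begin{equation}
K_1=\sqrt p\,\big[q\,\Pi_0+(1-q)\Pi_1\big]\,,\qquad K_0=(1-K_1^2)^{1/2}\,.
\end{equation}
Its readings are $x_0=-q^2/(1-2q)$ and $x_1=x_0+1/[p(1-2q)]$. To leading order in $p$,
\[
\epsilon=p\,q(1-q)(1-2q)^2\,,\qquad \sigma^2=\frac{q(1-q)}{p(1-2q)^2}\,,
\]
and the product is indeed $\kappa^2$. As an illustration, the three-box problem \cite{AV} has $q=1/3$ and $W=1,1,-1$ for the three boxes. The optimal detectors read $1$, $1$ and $-1/3$.

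\paragraph{Spin one.}
Let $A$ have eigenvalues $-1,0,1$ with populations $q/2,\,1-q,\,q/2$. By symmetry and convexity we may take $B=\beta A$. For $|\beta|<1$, the constraint in Eq.~\eqref{kappacl} reduces to $4\beta^2(q+t^2)\le(1+t^2)^2$. The binding values are $t=0$ for $q\ge1/2$ and $t^2=1-2q$ for $q<1/2$. Hence
\begin{equation}
\kappa=\begin{cases}\sqrt q/2\,,&q\ge1/2\,,\\ q\sqrt{1-q}\,,&q<1/2\,.\end{cases}
\end{equation}
At $q=1/2$ the optimal detector changes from a pointer to a pair of counters.

\section{Comparison of Standard, Null and Optimal Weak Values}
\label{compare}

We return to an arbitrary full-rank $\rho$. Let $q_j=\Tr\rho\,\Pi_j$, and let $z_j=(a_j-\bar a)/\Delta$ be the standardized eigenvalues of $A$.

\begin{theorem}
\label{thm:compare}
{\rm(a)} $\cM_{\rm OWV}=\cM_{\rm WV}$ if and only if $\rho$ commutes with $A$, all $|z_j|<2$, and
\begin{equation}
\sum_j\frac{q_j}{1-tz_j+t^2}\le1\quad\text{for all }|t|\le1\,.
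\label{semicircle}
\end{equation}
In every other case $\kappa<\Delta/2$.

{\rm(b)} For all $A$ and $\rho$, the cost of the NWV with the best offset $c$ lies between $\kappa$ and $2\kappa$. The factor $2$ cannot be lowered.
\end{theorem}

By Eq.~\eqref{twocosts} and Theorems \ref{thm:cost} and \ref{thm:opt}, we have $\kappa\le\Delta/2$, with equality exactly when the two rules in (a) coincide. Put $Z=(A-\bar a)/\Delta$. If the conditions in (a) hold, then $B=Z/2$ is admissible and gives $\kappa\ge\Delta/2$.

Conversely, a maximizer $B$ satisfies $\Tr\rho B=0$ and $\chi_0(B)=4\Tr\rho B^2-1\le0$. Therefore
\begin{equation}
\kappa=\Delta\,\big(Z\sqrt\rho\,\big|\sqrt\rho B\big)\le\Delta\sqrt{\Tr\rho B^2}\le\Delta/2\,.
\end{equation}
Equality forces $\sqrt\rho\,B=\frac12Z\sqrt\rho$. Then $\rho^{-1/2}Z\rho^{1/2}$ is Hermitian, so $\rho$ commutes with $A$ and $B=Z/2$. The admissibility of this $B$ is precisely the remaining condition in (a).

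For (b), the lower bound follows from Theorems \ref{thm:cost} and \ref{thm:opt}(a). For the upper bound, let $P$ project onto the positive part of the nonzero traceless operator $\Gamma=\sqrt\rho(A-\bar a)\sqrt\rho$. By Eq.~\eqref{twolevel}, $B=P-\Tr\rho P$ is admissible. Hence
\[
\kappa\ge\Tr\Gamma P=\tfrac12\|\Gamma\|_1\,,
\]
and $\|\Gamma\|_1$ is the cost of the NWV with $c=\bar a$. For a projector that commutes with $\rho$ and has $q=1/2$, the best offset costs $1/2=2\kappa$. This completes the proof.

Condition \eqref{semicircle} is restrictive. Its left side is the mean of the generating function of the Chebyshev polynomials $U_n(z/2)$. For Wigner's semicircle law that mean equals $1$ for all $|t|<1$, so the semicircle is the borderline distribution. In general the expansion begins
\begin{equation}
1+t^3\ave{z^3}+t^4\big(\ave{z^4}-2\big)+O(t^5)\,.
\end{equation}
The WV can therefore be optimal only if the skewness vanishes and the kurtosis is at most $2$. This fails for generic populations. It also fails for the total spin component of $N\ge3$ independent unpolarized spins $1/2$, whose kurtosis is $3-2/N$.

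For a projector commuting with $\rho$, with $q\le1/2$, the three costs are
\begin{equation}
\text{WV: }\ \tfrac12\sqrt{q(1-q)}\,,\qquad\text{NWV: }\ q\,,\qquad\text{OWV: }\ q(1-q)\,.
\end{equation}
The protocol of Ref.~\cite{ZRG} thus beats the standard one exactly when $q<1/5$, and it becomes optimal as $q\to0$. The standard protocol damages more copies than necessary by the factor $1/[4q(1-q)]$, which is unbounded.

The same gap appears for $\rho=1/d$, which corresponds to the disturbance measure of Ref.~\cite{Ipsen}. For a rank-one projector the factor is $d^2/[4(d-1)]$, and it exceeds $1$ for all $d\ge3$. The selection of the WV by minimal disturbance therefore does not survive once rare clicks are allowed.

\section{Conclusions}
\label{conclusion}

The standard and null weak values are two members of a family of weak limits, each of which has an exact cost in noise and back-action. This family has a unique cheapest member, the optimal weak value. It equals the WV only under the condition of Theorem \ref{thm:compare}(a). A suitably calibrated NWV protocol never damages more than four times the minimal number of copies, which gives a precise form to the advantage attributed to partial collapse in Ref.~\cite{ZRG}.

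These results concern finite-level systems and the figure of merit $\epsilon\sigma^2$, in which $\sigma^2$ is the variance before postselection. The optimal detector is unbiased in every state but is tuned to $\rho$, and the OWV is in general not linear in $A$. The bound \eqref{kappa} holds at every measurement strength, and we have shown it to be sharp in the weak limit. The exact trade-off at a fixed nonzero back-action is not determined here.

\begin{thebibliography}{99}
\bibitem{vN} J. von Neumann, \emph{Mathematical Foundations of Quantum Mechanics} (Princeton University Press, 1955).
\bibitem{AAV} Y. Aharonov, D. Z. Albert, L. Vaidman, Phys. Rev. Lett. \textbf{60}, 1351 (1988).
\bibitem{ZRG} O. Zilberberg, A. Romito, Y. Gefen, \emph{Standard and null weak values}, arXiv:1304.1642.
\bibitem{ZRGmulti} O. Zilberberg, A. Romito, Y. Gefen, \emph{Null weak values in multi-level systems}, arXiv:1304.1640.
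\bibitem{ZPRL} O. Zilberberg, A. Romito, D. J. Starling, G. A. Howland, C. J. Broadbent, J. C. Howell, Y. Gefen, Phys. Rev. Lett. \textbf{110}, 170405 (2013).
\bibitem{Parrott} S. Parrott, \emph{Quantum weak values are not unique; what do they actually measure?}, arXiv:0909.0295.
\bibitem{DAJ} J. Dressel, S. Agarwal, A. N. Jordan, Phys. Rev. Lett. \textbf{104}, 240401 (2010).
\bibitem{DJ} J. Dressel, A. N. Jordan, J. Phys. A \textbf{45}, 015304 (2012); see also S. Parrott, arXiv:1202.5604.
\bibitem{Ipsen} A. C. Ipsen, \emph{Disturbance in weak measurements and the difference between quantum and classical weak values}, arXiv:1409.3538.
\bibitem{Banaszek} K. Banaszek, Phys. Rev. Lett. \textbf{86}, 1366 (2001).
\bibitem{Shitara} T. Shitara, Y. Kuramochi, M. Ueda, \emph{Tradeoff relation between information and disturbance in quantum measurement}, arXiv:1505.01320.
\bibitem{HW} A.-L. K. Hashagen, M. M. Wolf, \emph{Universality and optimality in the information-disturbance tradeoff}, arXiv:1802.09893.
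\bibitem{FC} C. Ferrie, J. Combes, Phys. Rev. Lett. \textbf{112}, 040406 (2014).
\bibitem{Schumacher} B. Schumacher, Phys. Rev. A \textbf{54}, 2614 (1996).
\bibitem{Choi} M.-D. Choi, Linear Algebra Appl. \textbf{10}, 285 (1975).
\bibitem{Matsumoto} K. Matsumoto, \emph{Reverse estimation theory, complementarity between SLD and RLD, and monotone distances}, arXiv:quant-ph/0511170.
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997), Chap.~V.
\bibitem{AV} Y. Aharonov, L. Vaidman, J. Phys. A \textbf{24}, 2315 (1991).
\end{thebibliography}

\end{document}
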